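\documentclass[11pt]{article}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\square$\par\medskip}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Cinf}{\mathbb{C}_\infty}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\nr}{\mathrm{nr}}

\title{Higher Heegner points over function fields\\ without Andr\'e--Oort}
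\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be a modular elliptic curve over $\Fq(T)$, with $q$ odd. F.~Breuer
deduced from the Andr\'e--Oort theorem for products of Drinfeld modular curves
that the traces of higher Heegner points on $E$ to a $\ZZ_p^\infty$-tower span
a group of infinite rank. We give a short direct proof. It rests on the growth
of the $j$-function at the cusp and on the construction of one discrete
valuation.
\end{abstract}

\section{Introduction}

B.~Mazur \cite{Mazur} conjectured that the Heegner points of prime power
conductor on an elliptic curve over $\QQ$ do not all become torsion when traced
down to the anticyclotomic tower. This was proved by C.~Cornut
\cite{CornutInvent} and V.~Vatsal \cite{Vatsal} by means of Ratner's theorem on
unipotent flows. A second proof by Cornut \cite{CornutCRAS} uses a case of the
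Andr\'e--Oort conjecture instead. For recent refinements, which also go through
the distribution of Galois orbits, see X.~Zhang \cite{Zhang}.

F.~Breuer \cite{Breuer04} carried Cornut's second proof over to rational
function fields, and later to all global function fields of odd characteristic
\cite{Breuer07}. Most of the work is done by his Andr\'e--Oort theorem for
products of arbitrarily many Drinfeld modular curves \cite{Breuer05,Breuer07}.
That theorem in turn needs an effective \v{C}ebotarev theorem, lower bounds for
class numbers, and a study of the subvarieties stable under Hecke
correspondences. For two factors there is now another proof, by rigid analytic
point counting, due to G.~Binyamini, D.~Novikov and F.M.~Saettone \cite{BNS}.
If the trace is omitted, then infinite rank follows from a short degree
argument, as in Breuer and B.-H.~Im \cite[\S2]{BreuerIm}. For the traces we
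know of no earlier proof which avoids Andr\'e--Oort. The purpose of this paper
is to give one, for the main theorem of \cite{Breuer04}.

Throughout, $q$ is a power of an odd prime $p$, $k=\Fq(T)$, and $\infty$ is a
place of $k$ of degree one. We choose $T$ to have its pole at $\infty$ and put
$A=\Fq[T]$. We write $\Cinf$ for a completed algebraic closure of $k_\infty$,
with $|T|=q$. Fix an elliptic curve $E/k$, a non-zero ideal $\fn\subset A$, and
a non-constant $k$-morphism
\[
\pi : X_0(\fn)\longrightarrow E
\]
from the Drinfeld modular curve of level $\fn$. The case considered in
\cite{Breuer04} is the modular parametrization of a curve of conductor
$\fn\cdot\infty$ (see \cite{GR}), but any $\pi$ will do.

Fix also a prime $\fp\nmid\fn$ of $A$, and a quadratic extension
$K\subset\Cinf$ of $k$ in which $\infty$ does not split and every prime factor
of $\fn$ does. Let $\OO_K$ be its ring of integers over $A$, and choose an
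ideal $\cN$ with $\OO_K/\cN\cong A/\fn$. Put $\OO_n=A+\fp^n\OO_K$ and
$\cN_n=\cN\cap\OO_n$. The inclusion of lattices $\OO_n\subset\cN_n^{-1}$ is a
point $x_n$ of $X_0(\fn)$, rational over the ring class field $K[\fp^n]$. Let
$K[\fp^\infty]$ be the union of these fields, $G$ its Galois group over $K$,
and $G_0$ the torsion subgroup of $G$, with fixed field $H[\fp^\infty]$. The
group $G_0$ is finite (Proposition~\ref{tower}), so we may form
\[
y_n=\sum_{\sigma\in G_0}\pi(x_n^\sigma)\ \in E(H[\fp^\infty]).
\]

\begin{theorem}[Breuer]\label{main}
For every infinite set $I\subset\NN$, the points $y_n$ with $n\in I$ span a
subgroup of $E(H[\fp^\infty])$ of infinite rank.
\end{theorem}

The idea is as follows. The ramified primes of $K$ give a subgroup
$G_1\subset G_0$, and its contribution to $y_n$ is a single term $\pi'(x_n')$
for another parametrization $\pi'$. For the remaining $\sigma\in G_0$, the
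invariant $j(x_n^\sigma)$ is eventually smaller than any fixed positive power
of $j(x_n)$. So, at a generic point of the sequence, $j(x_n)$ is not integral
over these $j(x_n^\sigma)$, and there is a discrete valuation at which it has a
pole and they have none. Now apply the powers of a Frobenius element which
fixes all the $y_n$. These act by isogenies, so the terms outside $G_1$ stay
unramified. The term $\pi'(x_n')$ then has bounded ramification. This is
impossible, because isogenies ramify without bound at the cusp.

\medskip\noindent{\bf Remark.} Apart from textbook algebra and number theory,
the proof uses only the basic facts on Drinfeld modules listed in
\S\ref{SectModular}. No result of \cite{Breuer04} is assumed. Besides
Andr\'e--Oort, we dispense with the theta functions, the theory of newforms and
the canonical factorization of isogenies which are used there.

\medskip
Section~\ref{SectTower} contains two finiteness statements about
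$K[\fp^\infty]$, and \S\ref{SectModular} collects what we need about modular
curves. We construct $\pi'$ in \S\ref{SectDegen} and estimate the
$j(x_n^\sigma)$ in \S\ref{SectSize}. The valuation argument is in
\S\ref{SectProof}.

\medskip\noindent{\bf Attributions.} The reduction by finiteness of torsion,
the group $G_1$ and the map $\pi'$ are taken from \cite{CornutCRAS,Breuer04}.
The second half of the proof of Proposition~\ref{size} adapts the
identification of $G_1$ in \cite[\S6]{Breuer04}. Bounding degrees by the fibres
of a parametrization is the argument of \cite{BreuerIm}. Exploiting the largest
singular modulus goes back to Y.~Andr\'e \cite{Andre}, and viewing Frobenius at
a split prime as an isogeny is the starting point of B.~Edixhoven
\cite{Edixhoven}. Separating two objects by inertia at a place where just one
of them degenerates is familiar from J.-P.~Serre \cite[Ch.~IV]{Serre}. Our
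contribution is the way these ideas are combined in \S\ref{SectProof}.

\section{The class field tower}\label{SectTower}

Let $P$ and $N$ be the monic generators of $\fp$ and $\fn$. Write
$K=k(\sqrt D)$ with $D\in A$ square-free, and let $z\mapsto\bar z$ be the
conjugation of $K/k$. Then $\OO_n=A+A\omega_n$, where $\omega_n=P^n\sqrt D$.
We always take $n\geq1$.

Since $\infty$ does not split in $K$, we have $|\bar z|=|z|$. As $p$ is odd,
this gives $|a+b\omega_n|=\max(|a|,|b\omega_n|)$ for $a,b\in k$. In particular
$\OO_n^*=\Fq^*$. The index of $\alpha\OO_n$ in $\OO_n$ is $|\alpha|^2$, so
\begin{equation}\label{small}
\text{a principal ideal of $\OO_n$ of index less than $|\omega_n|^2$ has a
generator in $A$.}
\end{equation}

By class field theory, $\infty$ splits completely in $K[\fp^n]/K$, and the
Artin map identifies $\Gal(K[\fp^n]/K)$ with $\Pic(\OO_n)$. Thus
$G=\varprojlim\Pic(\OO_n)$, with transition maps $\fa\mapsto\fa\OO_m$ for
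$m\leq n$.

\begin{proposition}\label{tower}
The group $G_0$ is finite.
\end{proposition}

\begin{proof}
It suffices to show that the kernel of $G\to\Pic(\OO_1)$ is torsion-free. Let
$A_\fp$ be the completion of $A$ at $\fp$. The kernel of
$\Pic(\OO_n)\to\Pic(\OO_1)$ is $A_\fp[\omega_1]^*/A_\fp[\omega_n]^*$ (see
\cite[\S I.12]{Neukirch}), and the limit of these groups is
$A_\fp[\omega_1]^*/A_\fp^*$. A non-trivial element of the limit is represented
by $1+b\omega_1$ with $0\neq b\in A_\fp$. Its $p^i$-th power is
$1+b_i\omega_1$, where $b_i=b^{p^i}\omega_1^{p^i-1}\in A_\fp$ is non-zero and
tends to $0$. These powers give infinitely many classes, so the element has
infinite order.
\end{proof}

\begin{lemma}\label{torsion}
The group $E(K[\fp^\infty])$ has finite torsion.
\end{lemma}

\begin{proof}
As $\infty$ splits completely, $K[\fp^\infty]$ lies in the local field
$K_\infty$. The formal group of $E$ gives a decreasing sequence of open pro-$p$
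subgroups of the compact group $E(K_\infty)$, with trivial intersection. Since
$E[p]$ is finite, one of them is torsion-free, and it has finite index.
\end{proof}

\section{Modular curves and the $j$-invariant}\label{SectModular}

All Drinfeld $A$-modules and all lattices have rank two. The Drinfeld module
$\phi$ with $\phi_T(X)=TX+gX^q+\Delta X^{q^2}$ has invariant
$j=g^{q+1}/\Delta$, which determines it over an algebraically closed field.
Over $\Cinf$, isomorphism classes of Drinfeld modules correspond to homothety
classes of lattices $\Lambda$. We write $j(\Lambda)$ for the invariant, and
$j(z)=j(Az+A)$. For $z\in K$ put $|z|_i=|z-\bar z|$, which is the distance from
$z$ to $k_\infty$. We use the following four standard facts.

\begin{enumerate}
\item[(A)] {\em Modular curves} \cite{GekelerDMC}. For monic $R\in A$, let
$Y_0(R)$ be the coarse moduli scheme of isogenies with kernel isomorphic to
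$A/R$. It is a smooth, geometrically irreducible affine curve over $k$, with
smooth completion $X_0(R)$. Its $\Cinf$-points are the homothety classes of
pairs $x=(\Lambda\subset\Lambda')$ with $\Lambda'/\Lambda\cong A/R$, and
$j(x)=j(\Lambda)$ is a finite morphism to the affine line. As $|z|_i\to\infty$,
the point $[z]=(Az+A\subset Az+R^{-1}A)$ tends to a cusp $\kappa_R$.

\item[(B)] {\em Complex multiplication} \cite{Hayes}, \cite[\S4]{Gekeler83}.
Let $\fb\subset\OO_n$ be an invertible ideal with $\OO_n/\fb\cong A/R$. Then
$x=(\OO_n\subset\fb^{-1})$ lies in $Y_0(R)(K[\fp^n])$. If $\sigma\in G$ maps to
the class of $\fa$ in $\Pic(\OO_n)$, then
$x^\sigma=(\fa^{-1}\subset\fa^{-1}\fb^{-1})$.

\item[(C)] {\em Growth of $j$} \cite[Theorem 2.8.2]{Brown}, restated in
\cite[\S2.3]{AABP}. For $z\in K$ with $|z|_i\geq1$,
\[
\log_q|j(z)|\leq c\,|z|_i,\qquad\text{with equality if } |z|_i>1.
\]
Here $c=q$ if $\deg D$ is even, and $c=\sqrt q\,(q+1)/2$ if $\deg D$ is odd.
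(The references assume that $z$ is reduced, which is achieved by a translation
by $A$.)

\item[(D)] {\em The modular equation} \cite{Bae}. For a monic prime $\ell\in A$
there is a polynomial $\Phi_\ell\in A[X,Y]$ with
$\Phi_\ell(X,j(\Lambda))=\prod(X-j(\Lambda'))$ for all $\Lambda$. The product
is over the $|\ell|+1$ lattices $\Lambda'\supset\Lambda$ with
$\Lambda'/\Lambda\cong A/\ell$. For $\Lambda=Az+A$ the roots are $j(\ell z)$
and the $j((z+b)/\ell)$, with $b$ running through $A/\ell$.
\end{enumerate}

The next lemma is the well-known ramification of $\ell$-isogenies at the cusp.

\begin{lemma}\label{newton}
Let $L\supset\Cinf$ be an algebraically closed field, and let $v:L^*\to\QQ$ be
a valuation which is trivial on $\Cinf$. If $v(y)<0$, then all but one of the
roots of $\Phi_\ell(X,y)$, counted with multiplicity, have valuation
$v(y)/|\ell|$.
\end{lemma}

\begin{proof}
Put $\lambda=|\ell|$ and
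$\Phi_\ell=X^{\lambda+1}+\sum_{i=1}^{\lambda+1}c_i(Y)X^{\lambda+1-i}$. By (C)
and (D), for large $n$ one root of $\Phi_\ell(X,j(\omega_n))$ has absolute
value $|j(\omega_n)|^\lambda$, and the others have absolute value
$|j(\omega_n)|^{1/\lambda}$. Since $|j(\omega_n)|\to\infty$, it follows that
$\deg c_i\leq\lambda+(i-1)/\lambda$, with equality for $i=1$ and $i=\lambda+1$.
Now $v(c_i(y))=v(y)\deg c_i$. So the Newton polygon of $\Phi_\ell(X,y)$ gives
one root of valuation $\lambda v(y)$ and $\lambda$ roots of valuation
$v(y)/\lambda$.
\end{proof}

\section{Degeneracy maps}\label{SectDegen}

Let $M$ be the product of the monic primes other than $P$ which divide $D$.
These ramify in $K$, so $M$ is prime to $N$. In what follows $d$ runs through
the monic divisors of $M$.

The ideals $\fD_{d,n}=Ad+A\omega_n$ of $\OO_n$ are the products of distinct
ramified primes not above $\fp$. They satisfy $\fD_{d,n}^2=d\OO_n$ and
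$\fD_{d,n}\OO_m=\fD_{d,m}$ for $m\leq n$. Hence they define elements
$\sigma_d\in G$, which form a subgroup $G_1\subset G_0$ killed by $2$. If
$d\neq1$, then $\fD_{d,n}$ has index $|d|$ and has no generator in $A$, so
$\sigma_d\neq1$ by (\ref{small}). Therefore the $\sigma_d$ are distinct.

The degeneracy morphisms $\delta_d:X_0(MN)\to X_0(N)$ are given by
\[
\delta_d(\Lambda\subset\Lambda')=
\big(\Lambda'\cap d^{-1}\Lambda\ \subset\ \Lambda'\cap(dN)^{-1}\Lambda\big),
\qquad\text{so that}\quad \delta_d[z]=[dz].
\]
Define
\[
\pi'=\sum_{d\mid M}\pi\circ\delta_d:X_0(MN)\longrightarrow E,
\qquad x_n'=\big(\OO_n\subset(\fD_{M,n}\cN_n)^{-1}\big)\in X_0(MN).
\]
By (B) we have $\delta_d({x_n'}^{\rho})=x_n^{\sigma_d\rho}$ for all
$\rho\in G$. Writing $S=G_0\smallsetminus G_1$, we obtain
\begin{equation}\label{split}
y_n^\rho=\pi'({x_n'}^{\rho})+\sum_{\sigma\in S}\pi(x_n^{\sigma\rho})
\qquad(\rho\in G).
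\end{equation}

\begin{proposition}\label{nonconstant}
The morphism $\pi'$ is not constant.
\end{proposition}

\begin{proof}
Every $\delta_d$ maps $\kappa=\kappa_{MN}$ to $\kappa_N$. The points
$[\omega_n]$ tend to $\kappa$, and $|j(d\omega_n)|=|j(\omega_n)|^{|d|}$ by (C).
So the pole of $j\circ\delta_d$ at $\kappa$ has $|d|$ times the order of the
pole of $j\circ\delta_1$. Hence the ramification index of $\delta_d$ at
$\kappa$ is $|d|$ times that of $\delta_1$.

It follows that $\pi\circ\delta_d-\pi(\kappa_N)$ vanishes at $\kappa$ to order
exactly $e|d|$, with $e\geq1$ independent of $d$. The term $d=1$ has strictly
smaller order than all the others. Adding in the formal group of $E$, we see
that $\pi'-\pi'(\kappa)$ vanishes to order exactly $e$, and so is not zero.
\end{proof}

\section{The size of the conjugates}\label{SectSize}

By (C) we have $\log_q|j(x_n)|=c|\omega_n|$, which tends to infinity. The
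conjugates of $j(x_n)$ under $S$ are much smaller.

\begin{proposition}\label{size}
Let $\sigma\in S$ and $\varepsilon>0$. Then
$|j(x_n^\sigma)|\leq|j(x_n)|^\varepsilon$ for all large $n$.
\end{proposition}

\begin{proof}
Let $\fa_n\subset\OO_n$ be an invertible ideal of least index in the class of
$\sigma^{-1}$. It is not divisible by a non-unit of $A$, so
$\fa_n=Aa_n+A(b_n+\omega_n)$ with $a_n,b_n\in A$ and $|b_n|<|a_n|$. Its index
is $|a_n|$. The ideal $a_n^{-1}(b_n-\omega_n)\fa_n\subset\OO_n$ lies in the
same class and has index $|b_n-\omega_n|^2/|a_n|$. By minimality,
$|a_n|\leq|\omega_n|$. We may therefore apply (C) to $z=(b_n+\omega_n)/a_n$,
and find
\[
|j(x_n^\sigma)|=|j(\fa_n)|\leq|j(x_n)|^{1/|a_n|}.
\]

It remains to show that $|a_n|\to\infty$. Suppose that $|a_n|\leq C$ for
infinitely many $n$, and let $h$ be the order of $\sigma$. Fix $m\geq1$, and
take one of these $n$ with $|\omega_n|^2>C^h$ and $|P|^{n-m}\geq C$. The ideal
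$\fa_n^h$ is principal, so it has a generator in $A$ by (\ref{small}).

The ideal $\fa_n\OO_m$ is generated by $a_n$ and $b_n+P^{n-m}\omega_m$. Locally
at $\fp$, the element $a_n$ divides $P^{n-m}$, so there this ideal is generated
by $a_n$ and $b_n$, hence by a power $P^r$. Thus $\fb=P^{-r}\fa_n\OO_m$ is an
ideal of $\OO_m$ prime to $\fp$, and $\fb^h=\bar\fb^h$. Ideals prime to $\fp$
factor uniquely into primes. So $\fb=\bar\fb$, and $\fb$ is the product of an
element of $A$ and some $\fD_{d,m}$.

We have shown that, for every $m$, the element $\sigma^{-1}$ agrees on
$K[\fp^m]$ with some element of $G_1$. As $G_1$ is finite, this gives
$\sigma\in G_1$, contrary to the hypothesis.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{SectProof}

Suppose that the $y_n$, $n\in I$, span a group of finite rank. Then there is an
$m$ such that each of them has a non-zero multiple in $E(K[\fp^m])$. For
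$\rho\in G$ fixing $K[\fp^m]$, the points $y_n^\rho-y_n$ are therefore torsion.
By Lemma~\ref{torsion}, one integer $t\geq1$ kills them all. After replacing
$\pi$ by $[t]\circ\pi$, we may assume that $y_n\in E(K[\fp^m])$ for all
$n\in I$.

Choose a monic prime $\ell\neq P$ which splits completely in $K[\fp^m]/k$.
Write $\ell\OO_K=\fL\bar\fL$ and $\fL_n=\fL\cap\OO_n$, and let $\theta\in G$ be
the Frobenius element of $\fL$. In $\Pic(\OO_n)$, the elements $\theta$ and
$\theta^{-1}$ are the classes of $\fL_n$ and $\bar\fL_n$. Since $\theta$ fixes
$K[\fp^m]$, we have
\begin{equation}\label{fixed}
y_n^{\theta^s}=y_n\qquad(n\in I,\ s\in\ZZ).
\end{equation}

\medskip\noindent{\bf Step 1: passing to a generic point.}
Fix a non-principal ultrafilter $\cU$ on $I$. Let $\LL$ be the ring $\Cinf^I$
of sequences, modulo those which vanish on a set in $\cU$. This is an
algebraically closed field containing $\Cinf$. A sequence of $\Cinf$-points of
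a variety defines an $\LL$-point, compatibly with morphisms. A polynomial
identity which holds for all $n\in I$ holds in $\LL$, and one which holds in
$\LL$ holds for infinitely many $n$.

For $s\in\ZZ$ and $\sigma\in S$ put
\[
\xi_s'=({x_n'}^{\theta^s})_n\in Y_0(MN)(\LL),\qquad
\xi_{\sigma,s}=(x_n^{\sigma\theta^s})_n\in Y_0(N)(\LL),
\]
and let $j_s=j(\xi_s')=(j(x_n^{\theta^s}))_n\in\LL$. By (\ref{split}) and
(\ref{fixed}),
\begin{equation}\label{relation}
\pi'(\xi_s')=\pi'(\xi_0')+
\sum_{\sigma\in S}\big(\pi(\xi_{\sigma,0})-\pi(\xi_{\sigma,s})\big)
\qquad(s\in\ZZ).
\end{equation}
For $\sigma\in S$, choose $g_{\sigma,n}\in\Cinf$ with
$g_{\sigma,n}^{q+1}=j(x_n^\sigma)$, and put $g_\sigma=(g_{\sigma,n})_n\in\LL$.

\medskip\noindent{\bf Step 2: a discrete valuation.}
The element $j_0$ is not integral over $B=\Cinf[g_\sigma:\sigma\in S]$.
Otherwise there would be fixed polynomials $f_1,\ldots,f_r$ over $\Cinf$ such
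that
\[
j(x_n)^r=\sum_{i=1}^r f_i\big((g_{\sigma,n})_{\sigma\in S}\big)\,j(x_n)^{r-i}
\]
for infinitely many $n$. But by Proposition~\ref{size}, every term on the right
has smaller absolute value than the left-hand side when $n$ is large.

Equivalently, $1/j_0$ is not a unit of $B[1/j_0]$. Nor, then, is it a unit of
the normalization of $B[1/j_0]$, which is Noetherian because $B[1/j_0]$ is a
finitely generated $\Cinf$-algebra. Localizing the normalization at a prime
minimal over $1/j_0$ gives a discrete valuation ring. We obtain a discrete
valuation $v$ on the fraction field $F$ of $B[1/j_0]$ such that
\[
v(\Cinf^*)=0,\qquad v(j_0)<0,\qquad v(g_\sigma)\geq0\quad(\sigma\in S).
\]
Extend $v$ to the algebraic closure of $F$ in $\LL$. Let $F^{\nr}$ be the
subfield of the separable closure of $F$ fixed by the inertia group of $v$. It
has the same value group as $F$.

\medskip\noindent{\bf Step 3: the points $\xi_{\sigma,s}$ are rational over
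$F^{\nr}$.}
Fix $\sigma\in S$ and $s\in\ZZ$, and put $a=\ell^{|s|}N$. Let $\phi$ be the
Drinfeld module over $F$ with
\[
\phi_T(X)=TX+g_\sigma X^q+X^{q^2}.
\]
The polynomial $\phi_a(X)$ is monic, its coefficients are $v$-integral, and its
derivative is the $v$-unit $a$. Its roots are thus distinct modulo $v$, so
inertia fixes them. In other words, $\phi[a]\subset F^{\nr}$.

Let $\phi^{(n)}$ be the module defined in the same way by $g_{\sigma,n}$, and
let $\Lambda_n$ be its lattice. As $j(\Lambda_n)=j(x_n^\sigma)$, fact (B) gives
$x_n^\sigma=(\Lambda_n\subset\cN_n^{-1}\Lambda_n)$. To obtain
$x_n^{\sigma\theta^s}$ we multiply both lattices by $\fL_n^{-|s|}$ or by
$\bar\fL_n^{-|s|}$. The resulting lattices lie between $\Lambda_n$ and
$a^{-1}\Lambda_n$. So $x_n^{\sigma\theta^s}$ is the class of an isogeny
$\phi^{(n)}/C_n\to\phi^{(n)}/C_n'$, for submodules
$C_n\subset C_n'\subset\phi^{(n)}[a]$.

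Passing to $\LL$, we find that $\xi_{\sigma,s}$ is the class of
$\phi/C\to\phi/C'$ for submodules $C\subset C'\subset\phi[a]$. (This is the
functoriality of the moduli point, applied to the maps from $\Cinf^I$ to its
factors and to $\LL$.) All points of $C'$ lie in $F^{\nr}$. Hence this isogeny,
and with it $\xi_{\sigma,s}$, is defined over $F^{\nr}$.

\medskip\noindent{\bf Step 4: the contradiction.}
The field $F'=F^{\nr}(\xi_0')$ is finite over $F^{\nr}$, since
$j(\xi_0')=j_0\in F$. So $v$ is discrete on $F'$. By Step~3 and
(\ref{relation}), we have $\pi'(\xi_s')\in E(F')$ for every $s$. By
Proposition~\ref{nonconstant} the map $\pi'$ is finite. So $\xi_s'$, and hence
$j_s$, has degree at most $\deg\pi'$ over $F'$. All the $v(j_s)$ with
$j_s\neq0$ therefore lie in the discrete group
\[
\frac{1}{(\deg\pi')!}\,v({F'}^*).
\]
As $v(j_0)<0$, we can choose $s$ for which $v(j_s)$ is negative and as close to
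zero as possible.

Let $\Lambda$ be the first lattice of $x_n^{\theta^s}$. The first lattices of
$x_n^{\theta^{s+1}}$ and $x_n^{\theta^{s-1}}$ are $\fL_n^{-1}\Lambda$ and
$\bar\fL_n^{-1}\Lambda$. These are two different lattices among the $\Lambda'$
in (D), because $\fL_n\neq\bar\fL_n$. This holds for every $n$, so
\[
(X-j_{s+1})(X-j_{s-1})\quad\text{divides}\quad\Phi_\ell(X,j_s).
\]
By Lemma~\ref{newton}, at least one of $j_{s+1}$ and $j_{s-1}$ has valuation
$v(j_s)/|\ell|$. This number is negative and closer to zero than $v(j_s)$,
which contradicts the choice of $s$. Theorem~\ref{main} is proved.
\hfill$\square$

\medskip\noindent{\bf Remark.} Inserting signs in the sums which define $y_n$
and $\pi'$ changes nothing in the proof. So the theorem also holds for the
points $\sum_{\sigma\in G_0}\chi(\sigma)\pi(x_n^\sigma)\in E(K[\fp^\infty])$,
for any function $\chi:G_0\to\{\pm1\}$. For characters $\chi$ this variant is
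noted at the end of \cite{Breuer04}. We have not treated the more general base
fields of \cite{Breuer07}.

\begin{thebibliography}{99}

\bibitem{Andre} Y.~Andr\'e, Finitude des couples d'invariants modulaires
singuliers sur une courbe alg\'ebrique plane non modulaire, {\em J. Reine
Angew. Math.} {\bf 505} (1998), 203--208.

\bibitem{AABP} B.~Angl\`es, C.~Armana, V.~Bosser and F.~Pazuki, Drinfeld
singular moduli, hyperbolas, units, {\em Adv. Math.} {\bf 495} (2026);
arXiv:2404.01075.

\bibitem{Bae} S.~Bae, On the modular equation for Drinfeld modules of rank 2,
{\em J. Number Theory} {\bf 42} (1992), 123--133.

\bibitem{BNS} G.~Binyamini, D.~Novikov and F.M.~Saettone, The Pila--Zannier
strategy for Drinfeld modules and Drinfeld modular curves, arXiv:2607.19952.

\bibitem{Breuer04} F.~Breuer, Higher Heegner points on elliptic curves over
function fields, {\em J. Number Theory} {\bf 104} (2004), 315--326;
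arXiv:math/0304216.

\bibitem{Breuer05} F.~Breuer, The Andr\'e--Oort conjecture for products of
Drinfeld modular curves, {\em J. Reine Angew. Math.} {\bf 579} (2005),
115--144; arXiv:math/0303038.

\bibitem{Breuer07} F.~Breuer, CM points on products of Drinfeld modular curves,
{\em Trans. Amer. Math. Soc.} {\bf 359} (2007), 1351--1374;
arXiv:math/0407334.

\bibitem{BreuerIm} F.~Breuer and B.-H.~Im, Heegner points and the rank of
elliptic curves over large extensions of global fields, {\em Canad. J. Math.}
{\bf 60} (2008), 481--490; arXiv:math/0604107.

\bibitem{Brown} M.L.~Brown, Singular moduli and supersingular moduli of
Drinfeld modules, {\em Invent. Math.} {\bf 110} (1992), 419--439.

\bibitem{CornutInvent} C.~Cornut, Mazur's conjecture on higher Heegner points,
{\em Invent. Math.} {\bf 148} (2002), 495--523.

\bibitem{CornutCRAS} C.~Cornut, Non-trivialit\'e des points de Heegner,
{\em C. R. Acad. Sci. Paris, Ser. I} {\bf 334} (2002), 1039--1042.

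\bibitem{Edixhoven} B.~Edixhoven, Special points on the product of two modular
curves, {\em Compositio Math.} {\bf 114} (1998), 315--328.

\bibitem{Gekeler83} E.-U.~Gekeler, Zur Arithmetik von Drinfeld-Moduln,
{\em Math. Ann.} {\bf 262} (1983), 167--182.

\bibitem{GekelerDMC} E.-U.~Gekeler, {\em Drinfeld Modular Curves}, Lecture
Notes in Math. 1231, Springer, 1986.

\bibitem{GR} E.-U.~Gekeler and M.~Reversat, Jacobians of Drinfeld modular
curves, {\em J. Reine Angew. Math.} {\bf 476} (1996), 27--93.

\bibitem{Hayes} D.R.~Hayes, Explicit class field theory in global function
fields, in: {\em Studies in Algebra and Number Theory}, Academic Press, 1979,
173--217.

\bibitem{Mazur} B.~Mazur, Modular curves and arithmetic, in: {\em Proceedings
of the International Congress of Mathematicians (Warsaw, 1983)}, PWN, 1984,
185--211.

\bibitem{Neukirch} J.~Neukirch, {\em Algebraic Number Theory}, Springer, 1999.

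\bibitem{Serre} J.-P.~Serre, {\em Abelian $\ell$-adic Representations and
Elliptic Curves}, Benjamin, 1968.

\bibitem{Vatsal} V.~Vatsal, Uniform distribution of Heegner points,
{\em Invent. Math.} {\bf 148} (2002), 1--46.

\bibitem{Zhang} X.~Zhang, Strengthenings of Mazur's conjecture for higher
Heegner points, arXiv:2602.07210.

\end{thebibliography}

\end{document}
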